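\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\md}{\mbox{-{\rm mod}}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\ot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Singular equivalences as roofs of homological epimorphisms]
{Singular equivalences as roofs of homological epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every singular equivalence between Gorenstein algebras that is given by a bimodule is induced by two homological epimorphisms with a common source. This follows from a factorization theorem for eventually homological isomorphisms between arbitrary finite dimensional algebras. One of the two epimorphisms can be chosen surjective. In general both cannot: no chain of homological ideals of finite bimodule projective dimension links two different basic symmetric algebras without simple blocks.
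\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. All algebras are finite dimensional over $k$, all modules are finitely generated, and all functors are $k$-linear. For an algebra $A$, we write $A\md$ for the category of left modules and $A^e$ for the enveloping algebra. The \emph{singularity category} $\Dsg(A)$ is the quotient of $\mathbf{D}^b(A\md)$ by the perfect complexes (\cite{Buc, Or04}), and a \emph{singular equivalence} is a triangle equivalence between two such categories.

A homomorphism $\pi\colon\Lambda\to C$ is a \emph{homological epimorphism} if the restriction functor $\pi^*$ is fully faithful on bounded derived categories (\cite{GL}). We say that $\pi$ is \emph{reducing} if, in addition, its cone is a perfect complex of $\Lambda$-$\Lambda$-bimodules. An ideal $J$ is \emph{reducing} if $\Lambda\to\Lambda/J$ is so. In other words, $J$ is a homological ideal (\cite{PeXi}) of finite projective dimension over $\Lambda^e$. Chen proved in \cite{Ch14} that a reducing ideal induces a singular equivalence, and his argument applies to any reducing epimorphism.

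This paper concerns the converse: which singular equivalences arise in this way? We call a functor $\Dsg(B)\to\Dsg(A)$ \emph{standard} if it is induced by $N\otimes_B-$ for an $A$-$B$-bimodule $N$ that is projective on each side. Singular equivalences of Morita type with level are standard. They include stable equivalences of Morita type, and derived equivalent algebras are always related by one; see \cite{Wang}, and compare \cite{Dal}. Recall that an algebra is \emph{Gorenstein} if it has finite self-injective dimension on both sides.

\vskip 5pt
\noindent{\bf Theorem A.} \emph{Two Gorenstein algebras $A$ and $B$ admit a standard singular equivalence if and only if there are reducing epimorphisms}
$$A\xleftarrow{\ p\ }\Lambda\xrightarrow{\ \pi\ }B'$$
\emph{with $B'$ Morita equivalent to $B$. Moreover, every standard singular equivalence $\Dsg(B)\to\Dsg(A)$ is isomorphic to $(p^*)^{-1}\circ\pi^*$ for such a roof, in which $\Lambda$ is Gorenstein and $p$ is surjective.}
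\vskip 5pt

Theorem A rests on a result about arbitrary algebras. An exact functor $F\colon B\md\to A\md$ is an \emph{eventually homological isomorphism} if there is an integer $t$ such that the induced maps
$$\Ext^j_B(Y,Y')\longrightarrow\Ext^j_A(FY,FY')$$
are bijective for all modules $Y,Y'$ and all $j>t$. The notion is due to Psaroudakis, Skarts{\ae}terhagen and Solberg \cite{PSS}, who do not require the bijections to be induced by $F$; see also \cite{HQW}. A \emph{tower} over $A$ is an algebra $\Lambda$ obtained from $A$ by finitely many one-point extensions and coextensions, each along a module of finite projective dimension. Then $A=\varepsilon\Lambda\varepsilon$ for an idempotent $\varepsilon$, and we have the functor $R=\varepsilon(-)\colon\Lambda\md\to A\md$.

\vskip 5pt
\noindent{\bf Theorem B.} \emph{An exact functor $F\colon B\md\to A\md$ is an eventually homological isomorphism if and only if it is isomorphic to a composite}
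$$B\md\simeq B'\md\xrightarrow{\ \pi^*\ }\Lambda\md\xrightarrow{\ R\ }A\md,$$
\emph{where $\Lambda$ is a tower over $A$ and $\pi\colon\Lambda\to B'$ is a homological epimorphism.}
\vskip 5pt

Thus a finite defect on extension groups can always be removed completely by adding sources and sinks to the quiver of $A$.

The last result shows that the non-surjective map in Theorem A cannot be avoided, even if one allows arbitrarily many steps. Two algebras are \emph{linked} if they are equivalent under the equivalence relation generated by Morita equivalences and by quotients modulo reducing ideals.

\vskip 5pt
\noindent{\bf Theorem C.} \emph{Let $B$ be a symmetric or a local algebra without simple blocks. Every algebra $A$ linked to $B$ has a largest reducing ideal $I$, and $A/I$ is Morita equivalent to $B$. In particular, two such algebras $B$ are linked only if they are Morita equivalent.}
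\vskip 5pt

We indicate the scope of these results. For non-Gorenstein algebras we obtain a roof only when the singular equivalence comes from an eventually homological isomorphism; see Proposition \ref{prop:roof}. We say nothing about non-standard equivalences. We also do not decide the Auslander--Reiten conjecture on the number of simple modules.

The closest earlier constructions are that of Neeman, Ranicki and Schofield \cite{NRS}, which realizes finitely presented algebras as universal localizations of finite dimensional ones up to Morita equivalence, and Orlov's embeddings into categories with a full exceptional collection \cite{Or16}. The first step of our proof is in the spirit of \cite{NRS}. The induction that follows is modelled on the attachment of cells in Wall's work \cite{Wall}. Theorem C uses Lenzing's trace theorem \cite{Len}.

Section 2 contains the proof of Theorem B, and Section 3 those of Theorems A and C. Section 4 gives examples.

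\section{Proof of Theorem B}

In this section complexes are indexed homologically, and $\otimes$ means $\otimes_k$. We may assume that $B$ is basic. We fix a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents of $B$, and set $\bar B=B/\rad B$.

Every exact functor $B\md\to\Lambda\md$ has the form $T\otimes_B-$ for a $\Lambda$-$B$-bimodule $T$ that is projective as a right $B$-module. We call $(\Lambda,T)$ a \emph{pair}. The dual $T^*=\Hom_{B^{\rm op}}(T,B)$ is a $B$-$\Lambda$-bimodule. Define $K(T)$ by the triangle of complexes of $B$-$B$-bimodules
$$K(T)\longrightarrow T^*\ot_\Lambda T\xrightarrow{\ {\rm ev}\ }B\longrightarrow K(T)[1].$$
Then $H_j(K(T))=\Tor_j^\Lambda(T^*,T)$ for $j\geq1$. We measure the defect of the pair by
$$\beta(T)=\sum_{j}\dim H_j\bigl(\bar B\ot_BK(T)\ot_B\bar B\bigr)\in\mathbb N\cup\{\infty\}.$$
If a complex $K$ of bimodules has no homology below degree $i$, then
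\begin{equation}\label{eq:top}
H_i(\bar B\ot_BK\ot_B\bar B)\simeq H_i(K)/\rad H_i(K),
\end{equation}
naturally in $K$. Here the radical is taken over $B^e$. In particular, $\beta(T)=0$ if and only if $K(T)=0$.

\begin{lem}\label{lem:beta}
The functor $T\otimes_B-$ is an eventually homological isomorphism if and only if $\beta(T)<\infty$. If $\beta(T)=0$, it is fully faithful on bounded derived categories.
\end{lem}

\begin{proof}
Since $T\otimes_B-\simeq\Hom_B(T^*,-)$, adjunction gives a triangle
$$\RHom_B(Y,Y')\longrightarrow\RHom_\Lambda(T\otimes_BY,T\otimes_BY')\longrightarrow\RHom_B(K(T)\ot_BY,Y')\longrightarrow$$
whose first map is induced by $T\otimes_B-$. For $Y=Y'=\bar B$, the third term is dual to $\bar B\ot_BK(T)\ot_B\bar B$, and its cohomology is finite dimensional in each degree. If this cohomology vanishes above some degree, the same holds for all modules $Y$ and $Y'$, by induction on length. Both statements follow.
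\end{proof}

For a right $\Lambda$-module $Z$ and a left $\Lambda$-module $X$, consider the algebras
$$\Lambda[Z]=\begin{pmatrix}\Lambda&0\\Z&k\end{pmatrix}\qquad\mbox{and}\qquad[X]\Lambda=\begin{pmatrix}\Lambda&X\\0&k\end{pmatrix}.$$
In either case let $v$ be the new primitive idempotent. We view $\Lambda$-modules as modules annihilated by $v$. Projective right $\Lambda$-modules stay projective over $\Lambda[Z]$, and projective left $\Lambda$-modules stay projective over $[X]\Lambda$.

\begin{lem}\label{lem:tower}
For a tower $\Lambda$ over $A$, the functor $R$ is an eventually homological isomorphism, and it preserves modules of finite projective dimension.
\end{lem}

\begin{proof}
It suffices to treat a single step $\Lambda'=\Lambda[Z]$ or $\Lambda'=[X]\Lambda$. The functor is given by the bimodule $(1-v)\Lambda'$, whose dual is $\Lambda'(1-v)$. As a left $\Lambda$-module, $(1-v)\Lambda'$ is $\Lambda$ or $\Lambda\oplus X$. This gives the second statement.

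In both cases one of these two bimodules is free of rank one over $\Lambda$. Hence the evaluation map is the inclusion of the ideal $\Lambda'(1-v)\Lambda'$ into $\Lambda'$. Its cokernel is the one-dimensional bimodule at $v$. This bimodule is the tensor product of a simple projective module and a simple module with syzygy $Z$ or $X$. So it has finite projective dimension, and Lemma \ref{lem:beta} applies.
\end{proof}

The next lemma computes the effect of adding one vertex. Let $(\Lambda,T)$ be a pair, let $e\in B$ be an idempotent, possibly zero, and let $\psi\colon Z\to eT^*$ be a homomorphism of right $\Lambda$-modules. We obtain a new pair
\begin{equation}\label{eq:new}
\Lambda'=\Lambda[Z],\qquad T'=\begin{pmatrix}T\\eB\end{pmatrix},\qquad z\cdot t=\psi(z)(t).
\end{equation}

\begin{lem}\label{lem:cone}
Let $U$ be the cone of the map $Z\ot_\Lambda T\to eB$ given by $\psi$ and evaluation. There is a triangle
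$$Be\otimes U[-1]\xrightarrow{\ \partial\ }K(T)\longrightarrow K(T')\longrightarrow Be\otimes U.$$
For $j\geq1$ we have $H_j(U[-1])=\Tor_j^\Lambda(Z,T)$. Up to sign, $H_j(\partial)$ sends $e\otimes x$ to $\Tor_j^\Lambda(\psi,T)(x)$.
\end{lem}

\begin{proof}
For a right $\Lambda$-module $W$ we have $W\ot_{\Lambda'}T'\simeq W\ot_\Lambda T$, because a projective resolution of $W$ over $\Lambda$ is also one over $\Lambda'$. Let $S_v$ be the simple right $\Lambda'$-module at $v$. We have $T'^*=T^*\oplus Be$ as a left $B$-module, and there is a commutative diagram with exact rows
$$\begin{CD}
0@>>>Z@>>>v\Lambda'@>>>S_v@>>>0\\
@.@V{\psi}VV@VVV@VV{e\otimes-}V\\
0@>>>T^*@>>>T'^*@>>>Be\otimes S_v@>>>0,
\end{CD}$$
in which the middle map sends $v$ to $(0,e)$. The lower row is a sequence of $B$-$\Lambda'$-bimodules. Apply $-\ot_{\Lambda'}T'$. The upper row gives $S_v\ot_{\Lambda'}T'\simeq U$. The lower row gives the required triangle, since the inclusion $T^*\subseteq T'^*$ is compatible with the evaluation maps. The formula for $H_j(\partial)$ is the naturality of connecting homomorphisms.
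\end{proof}

We call a pair $(\Lambda,T)$ \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] The evaluation map $T^*\otimes_\Lambda T\to B$ is bijective. Equivalently, $K(T)$ has no homology below degree $1$.
\item[(G2)] We have $T=\sum_w\Lambda wT$, where $w$ runs over the idempotents of $\Lambda$ for which the right $B$-module $wT$ is indecomposable.
\end{enumerate}
If $e$ is primitive or zero, then \eqref{eq:new} preserves (G2): the old idempotents account for $T$, and $v$ accounts for $eB$.

\begin{lem}\label{lem:start}
For each pair $(A,N)$ there is a good pair $(\Lambda,T)$, with $\Lambda$ a tower over $A$, such that $\varepsilon T=N$ and $B$ is a direct summand of the right $B$-module $T$.
\end{lem}

\begin{proof}
Set $S=ke_1\oplus\cdots\oplus ke_n\subseteq B$, and
$$\Lambda=\begin{pmatrix}S&0&0\\A\otimes N&A&0\\B&0&S\end{pmatrix},\qquad T=\begin{pmatrix}B\\N\\B\end{pmatrix}.$$
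The off-diagonal entries act by $(a\otimes x)\cdot b=axb$ and by the multiplication of $B$. The algebra $\Lambda$ is a tower. Indeed, the first $n$ vertices are attached along the free modules $A\otimes Ne_j$. The last $n$ are attached along direct sums of the simple projective right modules at the first $n$. Condition (G2) holds by using these $2n$ vertices.

A $\Lambda$-homomorphism $T\otimes_BY\to T\otimes_BY'$ has three components $g_1,g_2,g_3$. They satisfy $g_3(by)=bg_1(y)$ and $g_2(x\otimes y)=x\otimes g_1(y)$. Thus $g_1=g_3$ is $B$-linear and $g_2=N\otimes_Bg_1$. So $T\otimes_B-$ is fully faithful. The counit of its adjunction with $T^*\otimes_\Lambda-$ is therefore invertible, which gives (G1).
\end{proof}

The following proposition is the main step. Condition (G2) allows us to remove a single generator of $K(T)$ without creating any new one.

\begin{prop}\label{prop:kill}
Let $(\Lambda,T)$ be a good pair with $0<\beta(T)<\infty$. There is a good pair $(\Lambda',T')$, with $\Lambda'$ a tower over $\Lambda$, such that $T'$ restricts to $T$ and $\beta(T')=\beta(T)-1$.
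\end{prop}

\begin{proof}
Let $H=H_i(K(T))$ be the lowest nonzero homology. By (G1) we have $i\geq1$, so $H=\Tor_i^\Lambda(T^*,T)$. Choose $e,f\in\{e_1,\dots,e_n\}$ with $e(H/\rad H)f\neq0$, and let $S_f$ be the top of $fB$. There is a surjection $\lambda\colon eH\to S_f$ of right $B$-modules that vanishes on $e(\rad H)$.

A \emph{cell} will mean a bounded complex $Z$ of right $\Lambda$-modules of finite projective dimension, concentrated in degrees $\geq0$, together with a chain map $\psi\colon Z\to eT^*$, such that:
\begin{enumerate}
\item[(a)] $\psi$ and evaluation induce an isomorphism $H_0(Z\ot_\Lambda T)\simeq eB$;
\item[(b)] $H_i(Z\ot_\Lambda T)\simeq fB$, and $H_j(Z\ot_\Lambda T)=0$ for $j\neq0,i$;
\item[(c)] the image of $H_i(Z\ot_\Lambda T)\to eH$ is not contained in $\rad H$.
\end{enumerate}

\emph{Step 1: there is a cell.} Take a projective resolution $P\to eT^*$ and set $G=P\otimes_\Lambda T$. This is a complex of projective right $B$-modules with $H_0(G)=eB$, $H_j(G)=0$ for $0<j<i$, and $H_i(G)=eH$. Let $C$ be the image of $d\colon G_i\to G_{i-1}$. The sequence
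$$0\longrightarrow C\longrightarrow G_{i-1}\longrightarrow\cdots\longrightarrow G_0\longrightarrow eB\longrightarrow0$$
is exact, so $C$ is projective. Hence the $i$-cycles form a direct summand of $G_i$, and the map induced by $\lambda$ on the cycles extends to $\mu\colon G_i\to S_f$. The map
$$\rho=(d,\mu)\colon G_i\longrightarrow C\oplus S_f$$
is surjective.

Let $w$ be an idempotent as in (G2). Each homomorphism $w\Lambda\to P_i$ induces a map $wT\to G_i$, and by (G2) the images of all these maps span $G_i$. As $wT$ has a simple top, each of them has simple or zero image in the top of $C\oplus S_f$. Choose finitely many of them whose simple images form a direct sum decomposition of this top. We obtain a projective module $P'$ and a map $\theta\colon P'\to P_i$ such that
$$\rho\circ(\theta\otimes_\Lambda T)\colon P'\otimes_\Lambda T\longrightarrow C\oplus S_f$$
is a projective cover. In particular, $P'\otimes_\Lambda T\simeq C\oplus fB$. The component $P'\otimes_\Lambda T\to C$ is split surjective, so its kernel is isomorphic to $fB$ by the Krull--Schmidt theorem. This kernel is mapped onto $S_f$ by the other component. It follows that
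$$Z=(P'\xrightarrow{\ d\theta\ }P_{i-1}\longrightarrow\cdots\longrightarrow P_0),$$
with the chain map $Z\to P\to eT^*$, is a cell.

\emph{Step 2: we may assume that the cell is a module.} Suppose that $Z$ is concentrated in degrees $0,\dots,m$ with $m\geq1$. Set $\Lambda'=\Lambda[Z_m]$, and let $T'$ be $T$, annihilated by the new idempotent $v$. This is \eqref{eq:new} for the zero idempotent of $B$. By Lemma \ref{lem:cone} we have $K(T')\simeq K(T)$, so the new pair is good and has the same $\beta$ and $H$.

Let $\iota\colon Z_m\to v\Lambda'$ be the inclusion, and consider
$$\widetilde Z=\bigl(Z_m\xrightarrow{(d,\iota)}Z_{m-1}\oplus v\Lambda'\xrightarrow{(d,0)}Z_{m-2}\longrightarrow\cdots\longrightarrow Z_0\bigr).$$
The projection $\widetilde Z\to Z$ has as kernel a shift of $v\Lambda'$. Since $vT'=0$, it becomes an isomorphism after applying $-\ot_{\Lambda'}T'$. Hence $\widetilde Z$, with the composite map to $eT^*=eT'^*$, is a cell for $(\Lambda',T')$. Its first differential is injective. Replacing the first two terms by the cokernel, we obtain a cell concentrated in degrees $0,\dots,m-1$. After $m$ such steps the cell is a module.

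\emph{Step 3: we attach the cell.} Now $Z$ is a module of finite projective dimension. Define $(\Lambda',T')$ by \eqref{eq:new}. By (a) and (b), the complex $U$ of Lemma \ref{lem:cone} is $fB[i+1]$. We obtain a triangle
$$(Be\otimes fB)[i]\xrightarrow{\ \partial\ }K(T)\longrightarrow K(T')\longrightarrow(Be\otimes fB)[i+1].$$
So $K(T')$ has no homology below degree $i$, and the pair $(\Lambda',T')$ is good. Apply $\bar B\ot_B-\ot_B\bar B$. The first term becomes $k[i]$. By (c), Lemma \ref{lem:cone} and \eqref{eq:top}, the map induced by $\partial$ is nonzero on $H_i$. The long exact homology sequence gives $\beta(T')=\beta(T)-1$.
\end{proof}

\noindent{\bf Proof of Theorem B.}\quad The ``if'' part follows from Lemma \ref{lem:tower}. Conversely, let $F=N\otimes_B-$ be an eventually homological isomorphism, and take $(\Lambda,T)$ from Lemma \ref{lem:start}. Both $R$ and $R\circ(T\otimes_B-)\simeq F$ are eventually homological isomorphisms. Hence so is $T\otimes_B-$, and $\beta(T)<\infty$ by Lemma \ref{lem:beta}.

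Applying Proposition \ref{prop:kill} exactly $\beta(T)$ times, we arrive at a pair $(\Lambda,T)$ with $\Lambda$ a tower over $A$, $\varepsilon T=N$ and $\beta(T)=0$. The right $B$-module $T$ is a projective generator. So $B'=\End_{B^{\rm op}}(T)$ is Morita equivalent to $B$. Under this equivalence, $T\otimes_B-$ is the restriction along the action map $\pi\colon\Lambda\to B'$. By Lemma \ref{lem:beta}, $\pi$ is a homological epimorphism. \hfill$\square$

\section{Proofs of Theorems A and C}

We begin with the formal properties of reducing epimorphisms. Recall from \cite{GL} that $\pi\colon\Lambda\to C$ is a homological epimorphism if and only if the multiplication map $C\ot_\Lambda C\to C$ is an isomorphism. The first statement below is essentially the theorem of \cite{Ch14}.

\begin{lem}\label{lem:red}
Let $\pi\colon\Lambda\to C$ be a reducing epimorphism.
\begin{enumerate}
\item The functor $\pi^*$ induces a singular equivalence, with quasi-inverse $C\ot_\Lambda-$.
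\item A homomorphism $q\colon C\to C'$ is a reducing epimorphism if and only if $q\pi$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the cone of $\pi$. It is perfect on each side, and hence so is $C$. Therefore both functors in (1) preserve bounded complexes and perfect complexes. The counit of their adjunction is invertible. The cone of the unit at a bounded complex $X$ is $W\ot_\Lambda X$, which is perfect because $W$ is perfect over $\Lambda^e$. This proves (1).

As $\pi^*$ is fully faithful, $q^*$ is fully faithful if and only if $\pi^*q^*$ is. Let $W'$ be the cone of $q$. By the octahedral axiom, the cone of $q\pi$ is perfect over $\Lambda^e$ if and only if $W'$ is. Perfect complexes over $C^e$ are perfect over $\Lambda^e$, since $C$ is perfect over $\Lambda$ on each side. Conversely, if $W'$ is perfect over $\Lambda^e$, then $W'\simeq C\ot_\Lambda W'\ot_\Lambda C$ is perfect over $C^e$.
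\end{proof}

In each step of a tower, the new idempotent generates an idempotent ideal that is projective as a bimodule. Such an ideal is reducing (\cite{PeXi, Ch14}). So the natural surjection $p\colon\Lambda\to A$ from a tower is reducing. We have $Rp^*={\rm Id}$, and $R$ descends to singularity categories by Lemma \ref{lem:tower}. Hence $R$ induces the quasi-inverse of the singular equivalence $p^*$.

\begin{prop}\label{prop:roof}
Let $A$ and $B$ be arbitrary algebras, and let $F=N\otimes_B-$ be an eventually homological isomorphism such that ${}_AN$ has finite projective dimension. Take $\Lambda$ and $\pi$ as in Theorem B. Then $\pi^*$ descends to singularity categories, and $F\simeq(p^*)^{-1}\circ\pi^*$ on $\Dsg(B)$. If $F$ induces a singular equivalence, then $\pi$ is reducing.
\end{prop}

\begin{proof}
The $A$-module $R\pi^*(B')$ is a direct summand of a direct sum of copies of $N$, so it vanishes in $\Dsg(A)$. Since $R$ induces a singular equivalence, the left $\Lambda$-module $B'$ has finite projective dimension. This proves the first statement.

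Assume that $F$ induces an equivalence. Then $\pi^*\colon\Dsg(B')\to\Dsg(\Lambda)$ is an equivalence. So $\mathbf D^b(\Lambda\md)$ is generated, as a thick subcategory, by $\Lambda$ and the image of $\pi^*$. Let $W$ be the cone of $\pi$. The bounded complexes $X$ for which $W\ot_\Lambda X$ is perfect form a thick subcategory. It contains $\Lambda$ by the first paragraph, and it contains the image of $\pi^*$ because $W\ot_\Lambda B'=0$. Hence it contains $\bar\Lambda=\Lambda/\rad\Lambda$.

It follows that $\bar\Lambda\ot_\Lambda W\ot_\Lambda\bar\Lambda$ has bounded homology. Since $\Lambda^e/\rad\Lambda^e=\bar\Lambda\otimes\bar\Lambda^{\rm op}$, the minimal projective resolution of $W$ over $\Lambda^e$ is bounded.
\end{proof}

\noindent{\bf Proof of Theorem A.}\quad Let $F=N\otimes_B-$ induce a standard singular equivalence. Over a Gorenstein algebra, the canonical map
$$\Ext^j(Y,Y')\longrightarrow\Hom_{\Dsg}(Y,Y'[j])$$
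is bijective whenever $j$ exceeds the self-injective dimension; see \cite[Section 6.3]{Buc}. These maps commute with $F$. As $F$ is fully faithful on $\Dsg(B)$, it is an eventually homological isomorphism. Proposition \ref{prop:roof} now gives the roof. A triangular matrix algebra with Gorenstein diagonal entries is Gorenstein if its off-diagonal bimodule has finite projective dimension on each side (\cite[Theorem 3.3]{Ch09}). So the tower $\Lambda$ is Gorenstein.

Conversely, assume that a roof is given; we may replace $B$ by $B'$. By Lemma \ref{lem:red}, the complex $X=A\ot_\Lambda B$ induces a singular equivalence. It is perfect on each side. So for $m\gg0$ the $m$-th syzygy $N$ of $X$, taken in a projective bimodule resolution, is projective on each side. There is a morphism $X\to N[m]$ whose cone is a perfect complex of bimodules, and such a complex induces the zero functor on singularity categories. Hence $N\otimes_B-$ is a standard singular equivalence. \hfill$\square$

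\vskip 8pt

In the first paragraph, only full faithfulness was needed to obtain an eventually homological isomorphism. This gives the following consequence.

\begin{cor}
Let $A$ and $B$ be Gorenstein. Every fully faithful standard functor $\Dsg(B)\to\Dsg(A)$ is isomorphic to $(p^*)^{-1}\circ\pi^*$, where $\Lambda$ is a tower over $A$ and $\pi\colon\Lambda\to B'$ is a homological epimorphism with $B'$ Morita equivalent to $B$.
\end{cor}

We turn to Theorem C. Reducing ideals correspond under Morita equivalences, so it suffices to consider basic algebras. We write $[A,A]$ for the span of the commutators in $A$. For basic $A$ it is contained in $\rad A$. Lenzing's theorem \cite{Len} states that, in an algebra of finite global dimension, every nilpotent element is a sum of commutators.

\begin{lem}\label{lem:trace}
If $J$ is a reducing ideal of a basic algebra $A$, then $J\cap\rad A\subseteq[A,A]$.
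\end{lem}

\begin{proof}
A homological ideal is idempotent, so $J=AeA$ for an idempotent $e$. We claim that $eAe$ has finite global dimension. Let $S$ be a simple $A$-module. The complex $J\ot_AS$ is perfect, and it is annihilated by $A/J\ot_A-$. So the terms of its minimal projective resolution lie in ${\rm add}\,Ae$. Since $eJ=eA$, we have $e(J\ot_AS)\simeq eS$. Hence $eS$ has finite projective dimension over $eAe$. Every simple $eAe$-module has this form, which proves the claim.

Let $x=\sum_ja_jeb_j$ lie in $\rad A$. Modulo $[A,A]$ it equals $y=\sum_jeb_ja_je$. Then $y$ lies in $eAe\cap\rad A$. By Lenzing's theorem, $y$ is a sum of commutators.
\end{proof}

Call a primitive idempotent $e$ of a basic algebra $A$ \emph{inessential} if $\rad(eAe)\subseteq[A,A]$. Let $I(A)$ be the ideal generated by the inessential idempotents in a complete set of primitive orthogonal idempotents. Any two such sets are conjugate, so $I(A)$ does not depend on the choice.

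\begin{prop}\label{prop:core}
Let $J$ be a reducing ideal of a basic algebra $A$. Then $J\subseteq I(A)$ and $I(A)/J=I(A/J)$. Moreover, $I(A)$ is reducing if and only if $I(A/J)$ is.
\end{prop}

\begin{proof}
The ideal $J$ is generated by those idempotents of our complete set that it contains. They are inessential by Lemma \ref{lem:trace}. So $J\subseteq I(A)$.

Let $e\notin J$ belong to the set. If $e$ is inessential, then so is its image in $A/J$. Conversely, assume that its image is inessential, and let $x\in\rad(eAe)$. Then $x=c+y$ with $c\in[A,A]$ and $y\in J$. We have $y\in J\cap\rad A$, so $x\in[A,A]$ by Lemma \ref{lem:trace}. This proves $I(A)/J=I(A/J)$. The last statement is Lemma \ref{lem:red}(2).
\end{proof}

\noindent{\bf Proof of Theorem C.}\quad We may assume that $A$ and $B$ are basic. We claim that $I(B)=0$. If $B$ is local and not simple, then $[B,B]\subseteq\rad^2B\neq\rad B$, and the claim follows.

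Let $B$ be symmetric with symmetrizing form $t$, and let $e$ be a primitive idempotent. The kernel of $t$ contains no nonzero left ideal. So $t(x)\neq0$ for some $x$ in the socle of $Be$. As $B$ has no simple block, $x$ lies in $\rad B$. Then $exe\in\rad(eBe)$ and $t(exe)=t(x)\neq0$. Since $t$ vanishes on $[B,B]$, the idempotent $e$ is not inessential. This proves the claim.

In particular, $I(B)$ is reducing. Applying Proposition \ref{prop:core} along a chain that links $A$ to $B$, we find that $I(A)$ is reducing and $A/I(A)\simeq B$. By the same proposition, $I(A)$ contains every reducing ideal of $A$. Finally, if $A$ is also symmetric or local without simple blocks, then $I(A)=0$ and $A\simeq B$. \hfill$\square$

\section{Examples}

The first example shows the shape of a roof in a small case. Paths are composed from right to left.

\begin{exm}
Let $B$ have vertices $1,2$, arrows $a\colon1\to2$ and $b\colon2\to1$, and a loop $x$ at $2$, with relations $x^2$, $ba$ and $bxa$. Let $\Lambda$ have vertices $1,2,3$, arrows $a\colon1\to2$, $b\colon2\to3$ and $t\colon1\to3$, and a loop $x$ at $2$, with the same relations. Then $\Lambda$ is a tower over $A=k[x]/(x^2)$. Consider
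$$T=e_1B\oplus e_2B\oplus e_1B,$$
where $a,b,x$ act by left multiplication and $t$ acts as the identity.

Write $P_j$ for the indecomposable projective $\Lambda$-modules and $S_j$ for the simple $B$-modules. The modules $T\otimes_BS_1$ and $T\otimes_BS_2$ have the projective resolutions
$$0\longrightarrow P_3^2\xrightarrow{(b,\,bx)}P_2\xrightarrow{\ a\ }P_1
\qquad\mbox{and}\qquad
\cdots\xrightarrow{\ x\ }P_2\xrightarrow{(0,\,x)}P_3\oplus P_2\xrightarrow{(b,\,x)}P_2.$$
The functor $T^*\otimes_\Lambda-$ sends $P_1$ and $P_3$ to $Be_1$, and $P_2$ to $Be_2$. It takes the two resolutions to the minimal projective resolutions of $S_1$ and $S_2$. Hence $K(T)=0$, and $\pi\colon\Lambda\to\End_{B^{\rm op}}(T)$ is a homological epimorphism. It is not surjective.

The $A$-module $e_2B$ is free. The module $S_1$ has finite projective dimension, so $\pi^*$ sends the generator $S_2$ of $\Dsg(B)$ to the simple module at $2$, which generates $\Dsg(\Lambda)$. The last two paragraphs of the proof of Proposition \ref{prop:roof} use only this generation property and the finite projective dimension of ${}_\Lambda T$. So $\pi$ is reducing, and $\Dsg(B)\simeq\Dsg(k[x]/(x^2))$.
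\end{exm}

The next example shows that Theorems A and C are complementary.

\begin{exm}
The Brauer tree algebras of the line and of the star, each with three edges and multiplicity one, are symmetric and derived equivalent (\cite{Ric}). By Theorem A they are joined by a roof of reducing epimorphisms, one of which is surjective. They are not Morita equivalent, since their quivers differ. By Theorem C, no chain of reducing ideals links them.

Similarly, let $k$ have characteristic $\ell>0$, and let $G$ be a finite group whose Sylow $\ell$-subgroup $P$ is nontrivial and meets each of its other conjugates trivially. Restriction is a stable equivalence of Morita type between $kG$ and $kN_G(P)$; see \cite{Bro}. So there is a tower over $kN_G(P)$ with a reducing epimorphism to an algebra Morita equivalent to $kG$. No derived equivalence between blocks is needed here.
\end{exm}

The last example requires no Gorenstein hypothesis.

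\begin{exm}
Let $e$ be an idempotent of an arbitrary algebra $B$, and set $A=eBe$. Assume that $e(-)\colon B\md\to A\md$ is an eventually homological isomorphism. By the Main Theorem of \cite{PSS}, the $A$-module $eB$ has finite projective dimension, and $e(-)$ induces a singular equivalence. Proposition \ref{prop:roof} shows that this equivalence is induced by a roof
$$eBe\longleftarrow\Lambda\longrightarrow B'$$
of reducing epimorphisms. So the reduction to a corner algebra in \cite{PSS} is also an instance of the mechanism of \cite{Ch14}.
\end{exm}

\end{document}
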